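\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{Definition}{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\p}{\partial}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\sub}{\sigma_{\mathrm{sub}}}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title[Cauchy data and the scattering relation]{A short proof that Cauchy data determine the scattering relation of a real principal type operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

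\begin{abstract}
Oksanen, Salo, Stefanov and Uhlmann showed that the Cauchy data of a real principal type differential operator determine its scattering relation and, modulo $2\pi\mZ$, the integrals of its subprincipal symbol over null bicharacteristics. We give a short proof in the same generality, allowing cusps and arbitrary tangential contact with the boundary. A Hardy type inequality takes the place of the Gaussian beam construction and its stationary phase analysis. Terms of lower order are handled by the same argument.
\end{abstract}

\maketitle

\section{Introduction and main results} \label{sec_intro}

\subsection{Motivation}

Many inverse problems for wave and transport equations are solved by first extracting geometric data, such as a scattering relation or a ray transform, from boundary measurements. Oksanen, Salo, Stefanov and Uhlmann \cite{OSSU} proved that this first step can be carried out for every differential operator of real principal type. Most of their proof is devoted to building an explicit quasimode along a bicharacteristic and computing its asymptotics. The purpose of this note is to show that no asymptotic formula is needed. It suffices to know where the quasimode is located and that it is not negligible, and each of these facts follows from a commutator estimate.

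\subsection{Real principal type operators}

We use the definitions of \cite{OSSU}. Throughout, $M$ is a compact $n$-dimensional manifold with smooth boundary. Consider a differential operator $P$ of order $m \geq 1$ on $M$, with smooth coefficients and real principal symbol $p$. Its \emph{null bicharacteristics} are the integral curves of the Hamilton field $H_p$ lying in $\{p=0\} \subset T^*M \setminus 0$. Such a curve is \emph{maximal} if it has no proper extension in $T^*M \setminus 0$.

\begin{Definition}
$P$ is of \emph{real principal type} if every maximal null bicharacteristic is defined on a compact interval, which may be a single point. The set of all end points of these curves is written $\p'_{\mathrm{null},P}(T^*M)$. The \emph{scattering relation} $\alpha_P$ is the involution of this set that exchanges the two end points of each curve.
\end{Definition}

The measurements are given by the \emph{Cauchy data set}
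\[
C_P = \{ (\nabla^j u|_{\p M})_{j=0}^{m-1} \,;\, u \in H^m(M), \ Pu = 0 \},
\]
where $\nabla$ comes from an auxiliary Riemannian metric. For a nonvanishing half density $\mu$, the operator $P^{\mu} = \mu P \mu^{-1}$ acts on half densities. If $p + p^{\mu}_{m-1} + \cdots$ is its full symbol in local coordinates, then its subprincipal symbol is
\begin{equation} \label{eq_sub}
\sub[P^\mu] = p_{m-1}^\mu + \frac{i}{2} \sum_{j=1}^n \p_{x_j} \p_{\xi_j} p.
\end{equation}

\subsection{Determining the scattering relation and bicharacteristic ray transforms}

The result to be proved is \cite[Theorem 1.1]{OSSU}.

\begin{Theorem} \label{thm_main1}
Suppose that two real principal type differential operators $P_1, P_2$ of order $m \geq 1$ on $M$ satisfy $C_{P_1} = C_{P_2}$, and that the coefficients of $P_1 - P_2$ vanish to infinite order on $\p M$. Then
\[
\p'_{\mathrm{null},P_1}(T^*M) = \p'_{\mathrm{null},P_2}(T^*M), \qquad \alpha_{P_1} = \alpha_{P_2}.
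\]
If in addition $P_1$ and $P_2$ have the same principal symbol, then
\[
\exp \left[ i\int_0^T \sub[P_1^\mu](\gamma(t)) \,dt \right] = \exp \left[ i\int_0^T \sub[P_2^\mu](\gamma(t)) \,dt \right]
\]
for every maximal null bicharacteristic $\gamma: [0,T] \to T^*M$ and every nonvanishing half density $\mu$.
\end{Theorem}

The proof also gives \cite[Theorem 1.2]{OSSU}, which we state in terms of the difference of the two operators.

\begin{Theorem} \label{thm_main2}
In the setting of Theorem \ref{thm_main1}, suppose that $P_2 - P_1$ has order at most $m-k$, where $2 \leq k \leq m$. Then its symbol $q$ of degree $m-k$ satisfies $\int_0^T q(\gamma(t)) \,dt = 0$ for every maximal null bicharacteristic $\gamma: [0,T] \to T^*M$.
\end{Theorem}

\subsection{Methods}

As in \cite{OSSU}, we take a solution $u_1$ for $P_1$ that depends on a small parameter $h$ and lives on one bicharacteristic, and we use the Cauchy data to find a solution $u_2$ for $P_2$ that equals $u_1$ outside $M$. Propagation of singularities then gives the scattering relation. There are two main differences.

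\begin{itemize}
\item
Our quasimode is the time integral of $e^{-itA/h} f$, where $A$ is a microlocal cutoff of $h^m P_1$ and $f$ is concentrated at one point of phase space. The fundamental theorem of calculus shows that it is an approximate solution. The only danger is that the integral cancels, and we exclude this by a Hardy type inequality (Lemma \ref{lemma_source}).
\item
To recover lower order terms we compare $u_2$ with $Eu_1$, where $E$ is a pseudodifferential operator intertwining $P_1$ and $P_2$ to leading order. These two functions agree before the bicharacteristic enters $M$, so they agree to leading order after it exits. There $u_2 = u_1$, and this forces the symbol of $E$ to return to the value $1$.
\end{itemize}

This removes the complex eikonal and matrix Riccati equations, the hierarchy of transport equations, the complex stationary phase computations, and the integral identity with adjoint solutions used in \cite{OSSU}. No Fourier integral operators or normal forms are introduced in their place. Apart from standard functional analysis, we quote only the basic semiclassical calculus and the solvability theorem of Duistermaat and H\"ormander, which is also used in \cite{OSSU}. The required propagation estimate is proved below.

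\subsection{Previous literature}

We do not know of a proof of Theorem \ref{thm_main1} in full generality other than that of \cite{OSSU}. For the earlier results on wave equations see \cite{Uhlmann, StefanovYang}. For bicharacteristics transversal to the boundary, Eptaminitakis and Stefanov \cite{ES} sketch a normal form argument identifying the scattering relation with the canonical relation of a boundary map. In the related problem for the Helmholtz equation with strictly convex boundary, one of the two proofs in \cite{CKSU} also compares two solutions without stationary phase, but it relies on Gaussian beams.

Integrating wave packets along a trajectory is a well known way to produce quasimodes. It appears in \cite{PaulUribe, OSSU}, and in the form of an average of the propagator in \cite{EN, Arnaiz}. In those works the size of the integral is found from an explicit description of the packets. The classical counterpart of our Theorem \ref{thm_quasimode} is \cite[Theorem 26.1.5]{Hormander}, which is proved with Fourier integral operators and is not used here. Lemma \ref{lemma_propagation} is the usual argument behind Egorov's theorem, see \cite[Section 23.1]{Hormander} and \cite[Chapters 11--12]{Zworski}. Conjugating away lower order terms goes back to \cite[Section 6.1]{DH}, and our Hardy type inequality is an instance of the positive commutator method. The contribution of this note is Lemma \ref{lemma_source}, together with the observation that such a qualitative statement is enough for the inverse problem. The results of \cite{OSSU} on boundary determination and semilinear equations use the explicit quasimodes, and we do not reprove them.

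Section \ref{sec_prelim} contains the preliminaries, Section \ref{sec_quasimode} the quasimode construction, and Section \ref{sec_proof} the proofs of Theorems \ref{thm_main1} and \ref{thm_main2}.

\section{Preliminaries} \label{sec_prelim}

\subsection*{Real principal type operators}

Embed $M$ in a closed Riemannian manifold $X$ of the same dimension, and regard $T^*M$ as the part of $T^*X$ over $M$. The norm and inner product of $L^2(X)$ are written $\norm{\,\cdot\,}$ and $(\,\cdot\,,\,\cdot\,)$. We extend $P_1$ to $X$ so that its principal symbol stays real, and we extend $P_2 - P_1$ by zero. Thus both operators have smooth coefficients on $X$, and $P_1 = P_2$ in $X \setminus M$.

By maximality, the continuation to $T^*X$ of a maximal null bicharacteristic $\gamma: [0,T] \to T^*M$ of either operator satisfies
\begin{equation} \label{eq_exit}
\gamma(t) \notin T^*M \text{ for a sequence } t \uparrow 0 \text{ and for a sequence } t \downarrow T.
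\end{equation}
In particular, the following result of Duistermaat and H\"ormander applies to $P_1$ and $P_2$.

\begin{Proposition}[{\cite[Theorem 26.1.7]{Hormander}}] \label{prop_solvability}
Let $P$ be a differential operator of order $m$ on $X$ with real principal symbol, none of whose complete null bicharacteristics stays over $M$. The distributions $\varphi$ supported in $M$ with $P^* \varphi = 0$ form a finite dimensional space $N \subset C^{\infty}(X)$. If $f \in H^s(X)$ is orthogonal to $N$, then some $r \in H^{s+m-1}(X)$ satisfies $Pr = f$ near $M$.
\end{Proposition}

\subsection*{Semiclassical calculus}

Let $0 < h \leq 1$. For a differential operator $P$ of order $m$ we put $P_h = h^m P$. This is a semiclassical differential operator, and its semiclassical principal symbol $\sigma(P_h)$ is $p$. Let $\Psi$ be the algebra of compactly microlocalized semiclassical pseudodifferential operators on $X$. Each $A \in \Psi$ has a principal symbol $\sigma(A) \in C_c^{\infty}(T^*X)$ and a compact wave front set $\WF(A) \subset T^*X$. We need the following facts from \cite[Sections E.1--E.2]{DZ}, which hold uniformly in a parameter ranging over a compact interval.

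\begin{enumerate}
\item[(i)]
$\Psi$ is closed under adjoints and under composition with semiclassical differential operators. For operators of either kind, $\sigma$ respects products and adjoints, $\sigma(\frac{i}{h}[A,B]) = H_{\sigma(A)} \sigma(B)$, and $\WF(AB) \subset \WF(A) \cap \WF(B)$.
\item[(ii)]
If $A \in \Psi$, then $\norm{A}_{L^2 \to L^2} \leq \sup \abs{\sigma(A)} + o(1)$ as $h \to 0$. If $\sigma(A) = 0$ then $A \in h\Psi$, and if $\WF(A) = \emptyset$ then the kernel of $A$ is $O(h^{\infty})$ in $C^{\infty}$.
\item[(iii)]
There is a linear map $\Op: C_c^{\infty}(T^*X) \to \Psi$ with $\sigma(\Op(c)) = c$ and $\WF(\Op(c)) \subset \supp c$, such that $\Op(c)$ is microlocally the identity on any open set where $c=1$.
\item[(iv)]
If $A, B_1, \ldots, B_J \in \Psi$ and the sets $\{ \sigma(B_j) \neq 0 \}$ cover $\WF(A)$, then for $l \geq 0$
\[
\norm{Au}_{H^l} \leq C h^{-l} \sum_{j} \norm{B_j u} + O(h^{\infty}) \norm{u}.
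\]
\end{enumerate}

A family $u = u_h$ is \emph{tempered} if $\norm{u}$ is bounded by some power of $h$.

\begin{Definition}
A tempered family $u$ is $O(h^s)$ \emph{at} $\rho \in T^*X$ if $\norm{Bu} = O(h^s)$ for some $B \in \Psi$ with $\sigma(B)(\rho) \neq 0$. It is $O(h^{\infty})$ at $\rho$ if this holds for every $s \in \mR$. Such a bound holds \emph{on} a set if it holds at each of its points. We say that $u$ is \emph{concentrated} on a compact set $K \subset T^*X$ if $\norm{u - \Op(\chi) u}_{H^l} = O(h^{\infty})$ for all $l$ and all $\chi \in C_c^{\infty}(T^*X)$ equal to $1$ near $K$.
\end{Definition}

For finite $s$, the points at which $u = O(h^s)$ form an open set. By (i)--(iv), the property $u = O(h^s)$ at $\rho$ depends only on $u$ near the base point of $\rho$. It is preserved by the operators in (i), and it improves to $O(h^{s+1})$ if the principal symbol of the operator vanishes near $\rho$.

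A family concentrated on $K$ is polynomially bounded in each $H^l(X)$ and is $O(h^{\infty})$ off $K$. If $K \cap T^*M = \emptyset$, it is also $O(h^{\infty})$ in each $H^l(M)$. Conversely, if $u = Ag$ with $A \in \Psi$ and $g$ tempered, then
\begin{equation} \label{eq_concentrated}
u = O(h^{\infty}) \text{ off } K \quad \Longrightarrow \quad u \text{ is concentrated on } K.
\end{equation}
Indeed, $u - \Op(\chi)u = \Op(\tilde{\chi} - \chi) u + O(h^{\infty})$ when $\tilde{\chi} = 1$ near $K \cup \WF(A)$, and (iv) applies.

\begin{Lemma} \label{lemma_propagation}
Let $P$ be a differential operator on $X$ with real principal symbol $p$, and let $\gamma: [a,b] \to T^*X$ be an integral curve of $H_p$.
\begin{enumerate}
\item[(a)]
Let $u$ and $P_h u$ be tempered, with $P_h u = O(h^{s+1})$ on $\gamma([a,b])$. If $u = O(h^s)$ at one point of $\gamma([a,b])$, then $u = O(h^s)$ on $\gamma([a,b])$.
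\item[(b)]
Let $\chi \in C_c^{\infty}(T^*X)$ be real and equal to $1$ near $\gamma([a,b])$, and put
\[
\Pi = \Op(\chi), \qquad A = P_h \Pi, \qquad U(t) = e^{-itA/h}, \qquad L = b-a.
\]
Then $U(t)$ is bounded on $L^2(X)$ uniformly for $\abs{t} \leq L$ and $0 < h \leq 1$. If $f$ is concentrated at $\gamma(a)$, then $U(L) f = O(h^{\infty})$ off $\gamma(b)$, and $\int_0^L U(t) f \,dt = O(h^{\infty})$ off $\gamma([a,b])$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The operator $A$ is bounded, so $U(t)$ is defined by its power series. Since $\sigma(A) = \chi p$ is real, $\norm{A - A^*}_{L^2 \to L^2} = O(h)$, and Gronwall's inequality gives the bound for $U(t)$.

Let $\Phi_t$ be the Hamilton flow of $\chi p$, which has $\gamma$ as a trajectory. Fix an open set $\Omega \subset T^*X$ and a compact interval $I \subset [-L,L]$ containing $0$. For $c \in C_c^{\infty}(\Omega)$ write $C_t = \Op(c \circ \Phi_{-t})$. Both parts will follow from one claim, in which all bounds are in $L^2(X)$ and uniform in $t \in I$: \emph{if $z \in C^1(I, L^2(X))$ is tempered and
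\[
C_0 z(0) = O(h^s), \qquad C_t (hD_t + A) z(t) = O(h^{s+1})
\]
for all $c \in C_c^{\infty}(\Omega)$, then $C_t z(t) = O(h^s)$ for all $c \in C_c^{\infty}(\Omega)$.}

To see this, note that $\p_t C_t + \frac{i}{h}[A, C_t]$ has principal symbol zero. Hence $[hD_t + A, C_t] = h^2 R_t$ with $R_t \in \Psi$ and $\WF(R_t) \subset \Phi_t(\supp c)$. Choose $\tilde{c} \in C_c^{\infty}(\Omega)$ equal to $1$ on $\supp c$. Duhamel's formula for $C_t z(t)$, combined with (iv), gives
\[
\sup_{t \in I} \norm{C_t z(t)} \leq O(h^s) + O(h) \sup_{t \in I} \norm{\tilde{C}_t z(t)}.
\]
A bound $O(h^r)$ valid for all $c$ therefore improves to $O(h^{\min(s,r+1)})$. The claim follows by iteration from the tempered bound.

For (a), suppose that $u = O(h^s)$ at $\gamma(t_0)$. Since $\Pi$ is microlocally the identity near the curve, $Au = O(h^{s+1})$ on an open neighborhood $V$ of $\gamma([a,b])$. Apply the claim to $z(t) = u$ and $I = [a-t_0, b-t_0]$, with a neighborhood $\Omega$ of $\gamma(t_0)$ so small that $u = O(h^s)$ on $\Omega$ and $\Phi_t(\Omega) \subset V$ for $t \in I$.

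For (b), apply it to $z(t) = U(t) f$, with $I = [0,L]$, $\Omega = T^*X \setminus \{ \gamma(a) \}$ and $s$ arbitrary. Taking $t = L$ gives the assertion about $U(L)f$. If $B \in \Psi$ and $\WF(B)$ is disjoint from $\gamma([a,b])$, take $c = 1$ on the compact set $\bigcup_{t \in I} \Phi_{-t}(\WF(B)) \subset \Omega$. Then (iv) yields $\norm{B U(t) f} = O(h^{\infty})$ uniformly in $t$, and we may integrate.
\end{proof}

\subsection*{Cauchy data sets}

The hypothesis $C_{P_1} = C_{P_2}$ enters only through the next lemma, a version of the mix-and-match construction of \cite{OSSU}.

\begin{Lemma} \label{lemma_gluing}
Let $P_1, P_2$ be as in Theorem \ref{thm_main1}. For each $v \in C^{\infty}(X)$ there are $u_1, u_2 \in H^m(X)$ such that $u_2 = u_1$ in $X \setminus M$, $P_2 u_2 = P_1 u_1$ in $X$, and
\[
\norm{u_1 - v}_{H^m(X)} \leq C \norm{P_1 v}_{H^1(M)}, \qquad \norm{u_2}_{H^m(X)} \leq C \norm{u_1}_{H^m(X)},
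\]
with $C$ independent of $v$.
\end{Lemma}

\begin{proof}
Let $N$ be the space in Proposition \ref{prop_solvability} for $P_1$, and let $Y$ be the closed subspace of $H^1(M)$ consisting of the functions $L^2$-orthogonal to $N$. Then $P_1 v|_M \in Y$. The pairs $(r,f) \in H^m(X) \times Y$ with $P_1 r = f$ in $M$ form a Banach space, which projects onto $Y$ by Proposition \ref{prop_solvability}. The open mapping theorem gives $r$ with $P_1 r = P_1 v$ in $M$ and $\norm{r}_{H^m} \leq C \norm{P_1 v}_{H^1(M)}$. Put $u_1 = v - r$.

Next consider the Banach space of pairs $(w_1,w_2) \in H^m(X)^2$ with $P_j w_j = 0$ in $M$ and $w_1 = w_2$ in $X \setminus M$. It projects onto $\{ w_1 \in H^m(X) \,;\, P_1 w_1 = 0 \text{ in } M \}$. Indeed, we may replace $w_1|_M$ by a solution for $P_2$ with the same Cauchy data, and the result is in $H^m(X)$ since the traces up to order $m-1$ match. The open mapping theorem now gives $u_2$. The $L^2$ functions $P_1 u_1$ and $P_2 u_2$ vanish in $M$ and agree outside $M$, so they are equal.
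\end{proof}

\section{Quasimode construction} \label{sec_quasimode}

In this section $P$ is any differential operator of order $m \geq 1$ on $X$ with real principal symbol $p$.

\begin{Theorem} \label{thm_quasimode}
Let $\gamma: [a,b] \to T^*X \setminus 0$, $a < b$, be an injective null bicharacteristic segment with $d_{\xi} p(\gamma(a)) \neq 0$. There is a family $v = v_h \in C^{\infty}(X)$ with the following properties:
\begin{enumerate}
\item[(1)] $v$ is concentrated on $\gamma([a,b])$, and $P_h v$ is concentrated on $\{ \gamma(a), \gamma(b) \}$;
\item[(2)] at each point of $\gamma((a,b))$, the family $v$ is $O(1)$ but not $O(h)$.
\end{enumerate}
\end{Theorem}

The condition $d_{\xi} p \neq 0$ is imposed only at the initial point, which we will be free to choose. The rest of the curve may have cusps.

We need a source whose effect cannot stay at one point. The model $P = D_{x_1}$ suggests how to find it. If $\p_{x_1} y = f$ and $y$ is localized, then Hardy's inequality gives $\norm{y} \leq 2 \norm{x_1 f}$. For a positive bump $f$ which is very narrow in $x_1$, this makes $y$ too small to solve the equation, as one sees by testing against a wider bump. The same reasoning works in general.

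\begin{Lemma} \label{lemma_source}
Suppose that $p(\rho_0) = 0$ and $d_{\xi} p(\rho_0) \neq 0$. There is a family $f$ concentrated at $\rho_0$ such that no family $y$ concentrated at $\rho_0$ satisfies $\norm{P_h y - f} = O(h^{\infty})$.
\end{Lemma}

\begin{proof}
Choose coordinates $x = (x_1,x')$ in which $\rho_0 = (0,\xi_0)$ and $\kappa := \p_{\xi_1} p(\rho_0) \neq 0$. Extend $x_1$ from a neighborhood of $0$ to a real smooth function on $X$.

\medskip
\noindent {\it Step 1.} Every $y$ concentrated at $\rho_0$ satisfies
\begin{equation} \label{eq_hardy}
\norm{y} \leq C h^{-1} \norm{x_1 P_h y} + O(h^{\infty}).
\end{equation}

Since $P^* - P$ has order at most $m-1$, the formula
\[
S = \frac{i}{h} (P_h^* x_1 - x_1 P_h) = \frac{i}{h} [P_h, x_1] + i h^{m-1} (P^* - P) x_1
\]
defines a semiclassical differential operator, and $\sigma(S)(\rho_0) = \kappa$. Take a cutoff $\chi$ equal to $1$ near $\rho_0$ with $\sup \abs{(\sigma(S) - \kappa) \chi} < \abs{\kappa}/2$. Applying (ii) to $(S - \kappa) \Op(\chi)$, we get $\norm{(S - \kappa) y} \leq \frac{1}{2} \abs{\kappa} \norm{y} + O(h^{\infty})$. Consequently
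\[
\tfrac{1}{2} \abs{\kappa} \norm{y}^2 - O(h^{\infty}) \norm{y} \leq \abs{(Sy, y)} \leq 2 h^{-1} \norm{x_1 P_h y} \norm{y},
\]
which proves \eqref{eq_hardy}.

\medskip
\noindent {\it Step 2.} Choice of $f$.
\medskip

Fix a nonnegative $\theta \in C_c^{\infty}(\mR^n)$ with small support and equal to $1$ near $0$. Define
\[
f = h^{-n/4} e^{i x \cdot \xi_0/h} \,\theta(h^{-3/4} x_1, h^{-1/2} x'), \qquad w = h^{-n/4} e^{i x \cdot \xi_0/h} \,\theta(h^{-1/2} x).
\]
The support of $f$ shrinks to $0$, and
\[
\hat{f}((\xi_0 + \eta)/h) = h^{(n+1)/4} \,\hat{\theta}(h^{-1/4} \eta_1, h^{-1/2} \eta').
\]
As $\hat{\theta}$ decays rapidly, $f = \phi \,\psi(hD) \phi f + O(h^{\infty})$ in every $H^l$, for any cutoffs $\phi$ and $\psi$ equal to $1$ near $0$ and $\xi_0$ respectively. Hence $f$ is concentrated at $\rho_0$. Rescaling the variables gives, with some $c > 0$,
\[
(f,w) \geq c h^{1/4}, \qquad \norm{x_1 f} = O(h^{7/8}), \qquad \norm{P_h^* w} = O(h^{1/2}).
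\]
For the last bound, note that $e^{-i x \cdot \xi_0/h} P_h^* e^{i x \cdot \xi_0/h}$ is the sum of $p(x,\xi_0) = O(\abs{x})$ and of terms containing a factor $h$ or $hD_{x_j}$. Each of these gains at least $h^{1/2}$ when applied to $\theta(h^{-1/2} x)$.

Suppose that $y$ is concentrated at $\rho_0$ and $\norm{P_h y - f} = O(h^{\infty})$. Then $\norm{y} = O(h^{-1/8})$ by \eqref{eq_hardy}, and therefore
\[
c h^{1/4} \leq (f,w) = (y, P_h^* w) + O(h^{\infty}) = O(h^{3/8}).
\]
This fails for small $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_quasimode}]
Take $f$ from Lemma \ref{lemma_source} with $\rho_0 = \gamma(a)$. In the notation of Lemma \ref{lemma_propagation}(b), set
\[
v = \frac{i}{h} \,\Pi \int_0^L U(t) f \,dt.
\]
Since $P_h \Pi\, U(t) = ih\, U'(t)$, we have the exact identity
\[
P_h v = f - U(L) f.
\]
Property (1) follows from Lemma \ref{lemma_propagation}(b) and \eqref{eq_concentrated}, because $\Pi$ and $P_h \Pi$ belong to $\Psi$.

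Suppose that $v = O(h^{\infty})$ on $\gamma((a,b))$, so that $v = O(h^{\infty})$ off the two end points. Let $B = \Op(\beta)$, where $\beta = 1$ near $\gamma(a)$ and $\beta = 0$ near $\gamma(b)$. Then $Bv$ is concentrated at $\gamma(a)$ by \eqref{eq_concentrated}, and $\WF([P_h,B])$ contains neither end point. Thus, in $L^2(X)$,
\[
P_h B v = Bf - B U(L) f + [P_h, B] v = f + O(h^{\infty}).
\]
This contradicts the choice of $f$.

At some point of $\gamma((a,b))$ there is therefore a largest integer $s$ for which $v = O(h^s)$. By injectivity $P_h v = O(h^{\infty})$ on $\gamma((a,b))$, so Lemma \ref{lemma_propagation}(a) shows that the same $s$ is the largest such integer at every point of $\gamma((a,b))$. Replacing $v$ by $h^{-s} v$ gives (2).
\end{proof}

\section{Determining the scattering relation and ray transforms} \label{sec_proof}

We now insert the quasimode into Lemma \ref{lemma_gluing}. Both theorems are read off from the resulting pair $u_1, u_2$. The only information used about the contact of a bicharacteristic with $\p M$ is \eqref{eq_exit}.

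\begin{proof}[Proof of Theorems \ref{thm_main1} and \ref{thm_main2}]
Let $\gamma: [0,T] \to T^*M$, $T \geq 0$, be a maximal null bicharacteristic of $P_1$. We write $\gamma(t) = (x(t), \xi(t))$ also for its continuation to $T^*X$, and we put $P_{j,h} = h^m P_j$.

\medskip
\noindent {\it Step 1.} Construction of $u_1$ and $u_2$.
\medskip

There are $a < 0$ and $b > T$, arbitrarily close to $0$ and $T$, such that
\[
x(a), x(b) \notin M, \qquad d_{\xi} p_1(\gamma(a)) = \dot{x}(a) \neq 0,
\]
where $p_j$ is the principal symbol of $P_j$. For $b$ this is \eqref{eq_exit}. To find $a$, start from a negative time at which $x(t) \notin M$, and observe that $\dot{x}$ cannot vanish identically until the curve next meets $M$. By \eqref{eq_exit} the curve $\gamma$ is not constant, and if it is periodic then its least period exceeds $T$. So $\gamma$ is injective on $[a,b]$ once $a$ and $b$ are close enough to $0$ and $T$.

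Let $v$ be given by Theorem \ref{thm_quasimode} for $P_1$. Then $\norm{P_1 v}_{H^1(M)} = O(h^{\infty})$. Lemma \ref{lemma_gluing} yields families $u_1, u_2$, polynomially bounded in $H^m(X)$, with $\norm{u_1 - v}_{H^m} = O(h^{\infty})$. They satisfy
\begin{gather}
u_2 = u_1 \text{ in } X \setminus M, \qquad u_1 = O(h^{\infty}) \text{ off } \gamma([a,b]), \label{eq_u_outside} \\
P_{1,h} u_1 = P_{2,h} u_2 = O(h^{\infty}) \text{ off } \{ \gamma(a), \gamma(b) \}, \label{eq_u_equation} \\
u_1 \text{ is $O(1)$ but not $O(h)$ at each point of } \gamma((a,b)). \label{eq_u_size}
\end{gather}

\medskip
\noindent {\it Step 2.} The scattering relation.
\medskip

For a null covector $\rho \in T^*M \setminus 0$ of $P_j$, let $\E_j(\rho)$ be the set of end points of the maximal null $P_j$-bicharacteristic through $\rho$. We first show that
\begin{equation} \label{eq_inclusion}
\rho \in \p'_{\mathrm{null},P_1}(T^*M) \quad \Longrightarrow \quad \E_2(\rho) \subset \E_1(\rho).
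\end{equation}
Since $\gamma$ was arbitrary, we may assume that $\rho \in \{ \gamma(0), \gamma(T) \}$. This point lies over $\p M$, so $p_2(\rho) = p_1(\rho) = 0$ and $\E_2(\rho)$ is defined. By \eqref{eq_exit}, $\rho$ is a limit of points of $\gamma((a,b)) \setminus T^*M$. At those points $u_2$ is not $O(h)$, by \eqref{eq_u_outside} and \eqref{eq_u_size}. Hence $u_2$ is not $O(h)$ at $\rho$.

Continue the maximal $P_2$-bicharacteristic through $\rho$ in both directions, for so short a time that it still avoids $\gamma(a)$ and $\gamma(b)$. By \eqref{eq_u_equation} and Lemma \ref{lemma_propagation}(a), $u_2$ is not $O(h)$ at any point of the continued curve. By \eqref{eq_u_outside}, the points of this curve outside $T^*M$ must then belong to $\gamma([a,b]) \setminus T^*M$. They accumulate at each point of $\E_2(\rho)$, again by \eqref{eq_exit}, and so
\[
\E_2(\rho) \subset \gamma([a,0] \cup [T,b]).
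\]
The left side does not depend on $a$ or $b$. Letting $a \to 0$ and $b \to T$ proves \eqref{eq_inclusion}.

Now pick $\rho' \in \E_2(\rho) \subset \E_1(\rho)$. The hypotheses are symmetric in $P_1$ and $P_2$, so we may apply \eqref{eq_inclusion} to $\rho'$ with the indices exchanged. This gives
\[
\E_1(\rho) = \E_1(\rho') \subset \E_2(\rho') = \E_2(\rho).
\]
Thus $\E_2(\rho) = \E_1(\rho) = \{ \rho, \alpha_{P_1}(\rho) \}$. It follows that $\rho \in \p'_{\mathrm{null},P_2}(T^*M)$ and $\alpha_{P_2}(\rho) = \alpha_{P_1}(\rho)$. By symmetry, the first part of Theorem \ref{thm_main1} is proved.

\medskip
\noindent {\it Step 3.} An intertwining operator.
\medskip

Assume from now on that $Q = P_2 - P_1$ has order at most $m-k$, where $k \geq 1$, and write $p = p_1 = p_2$. Put $Q_h = h^{m-k} Q$ and $q = \sigma(Q_h)$, so that $P_{2,h} = P_{1,h} + h^k Q_h$. When $k=1$, formula \eqref{eq_sub} shows that
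\begin{equation} \label{eq_sub_difference}
q = \sub[P_2^{\mu}] - \sub[P_1^{\mu}],
\end{equation}
because $\mu Q \mu^{-1}$ and $Q$ have the same symbol of degree $m-1$.

Choose $t_- \in (a,0)$ and $t_+ \in (T,b)$ with $x(t_{\pm}) \notin M$, and let $\Gamma = \gamma([t_-,t_+])$. As $\Gamma$ is an injective segment of an integral curve, a neighborhood of it is a flow box for $H_p$ over a small hypersurface transversal to $H_p$ at $\gamma(t_-)$. Integrating $q$ from this hypersurface and cutting off, we obtain $F \in C_c^{\infty}(T^*X)$ such that
\[
H_p F = q \text{ near } \Gamma, \qquad F = 0 \text{ near } \gamma(t_-), \qquad F(\gamma(t_+)) = \int_{t_-}^{t_+} q(\gamma(t)) \,dt.
\]
The second property holds since $q = 0$ outside $T^*M$. Define
\[
E = \mathrm{Id} + h^{k-1} \Op(g), \qquad g = \begin{cases} e^{-iF} - 1, & k = 1, \\ -iF, & k \geq 2. \end{cases}
\]
In both cases $H_p g = -i q \,\sigma(E)$ near $\Gamma$. We have
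\[
P_{2,h} E - E P_{1,h} = h^k R, \qquad R = h^{-1} [P_{1,h}, \Op(g)] + Q_h E,
\]
and $\sigma(R) = -i H_p g + q \,\sigma(E)$ vanishes near $\Gamma$.

\medskip
\noindent {\it Step 4.} The ray transforms.
\medskip

Let $z = u_2 - E u_1$. By \eqref{eq_u_size} we have $R u_1 = O(h)$ on $\Gamma$, and so \eqref{eq_u_equation} gives
\[
P_{2,h} z = P_{2,h} u_2 - E P_{1,h} u_1 - h^k R u_1 = O(h^{k+1}) \quad \text{on } \Gamma.
\]
In $X \setminus M$ one has $z = -h^{k-1} \Op(g) u_1$. Since $g$ vanishes near $\gamma(t_-)$, it follows that $z = O(h^{\infty})$ at $\gamma(t_-)$. Lemma \ref{lemma_propagation}(a) now shows that $z = O(h^k)$ at $\gamma(t_+)$, that is, $\Op(g) u_1 = O(h)$ at $\gamma(t_+)$. But $u_1$ is not $O(h)$ there, and hence $g(\gamma(t_+)) = 0$. In other words,
\[
\int_{t_-}^{t_+} q(\gamma(t)) \,dt \in \begin{cases} 2\pi\mZ, & k = 1, \\ \{0\}, & k \geq 2. \end{cases}
\]
By \eqref{eq_exit} we may let $t_- \to 0$ and $t_+ \to T$, and the same conclusion holds for the integral over $[0,T]$. In view of \eqref{eq_sub_difference}, the case $k=1$ completes the proof of Theorem \ref{thm_main1}. The case $k \geq 2$ is Theorem \ref{thm_main2}.
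\end{proof}

\end{document}
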